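\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\top}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\tpp}{\mathrm{TPP}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\soft}{soft}
\DeclareMathOperator*{\argmin}{argmin}

\title{Early False Discoveries Can Be Read off\\ the Knots of the Lasso Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
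Under a Gaussian design with linear sparsity, no point of the Lasso path
combines high power with few false discoveries. Su, Bogdan and Cand\`es proved
this and found the exact boundary of what is possible. Their proof rests on
approximate message passing and on several further layers of approximation. We
give a short, self-contained proof of their theorem, sharpness included. The
selected model changes only at the knots of the path, and a knot solves a
linear system. One change of variables then shows that an event is at most
polynomially more likely to occur at some knot of the Lasso than it is for soft
thresholding of independent Gaussians. This comparison covers all penalties,
signals and noise levels at once. The boundary curve follows from it and from
Stein's formula.
\end{abstract}

\noindent\textit{Keywords:} Lasso path, false discovery proportion, power,
Kac--Rice formula, soft thresholding.

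\section{Introduction}

The Lasso \cite{Tib96} is used as often to choose variables as to estimate
their effects. Given an $n\times p$ design $X$ and a response $y=X\beta+z$, it
computes
\begin{equation}\label{eq:lasso}
\hb(\lambda)=\argmin_{b\in\R^p}\ \tfrac12\|y-Xb\|^2+\lambda\|b\|_1
\end{equation}
and reports the variables with nonzero fitted coefficients. One might hope
that, with independent columns and strong signals, some $\lambda$ separates the
signals from the nulls. Su, Bogdan and Cand\`es \cite{SBC} showed that this
hope is unfounded once a fixed fraction of the coefficients is nonzero. Along
the whole path, the false discovery proportion stays above an explicit function
of the power, even without noise.

The proof in \cite{SBC} starts from the theorem of Bayati and Montanari
\cite{BM12}, which describes the Lasso at one fixed $\lambda$ with positive
noise by analyzing approximate message passing (AMP). It then proves that the
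support is stable in $\lambda$, treats large $\lambda$ separately, reaches the
noiseless case by a perturbation argument, and optimizes over the solutions of
the AMP fixed-point equations.

The purpose of this paper is to prove the same theorem directly. We replace
everything before the final optimization with one finite-sample inequality,
Lemma~\ref{lm:compare}, which is proved by bounding a density. The optimization
itself becomes a one-line inequality summed over the coordinates. Beyond
calculus and linear algebra, we use only textbook concentration inequalities.

\section{The Trade-off and Its Boundary}

\subsection{The working model}

The setting is that of \cite{SBC}. The entries of $X$ are independent
$\N(0,1/n)$ variables, and $z\sim\N(0,\sigma^2I_n)$ with $\sigma\ge0$ fixed.
The coefficients $\beta_i$ are independent draws from a prior $\Pi$ with
$\P(\Pi\ne0)=\epsilon\in(0,1)$ and $\E\Pi^2<\infty$. The three objects
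$X,z,\beta$ are independent, and $n/p\to\delta\in(0,\infty)$.

Let $k$ be the number of \emph{signals}, that is, of indices with
$\beta_i\neq0$. The other indices are \emph{nulls}. Let $T(\lambda)$ and
$V(\lambda)$ count the signals and the nulls in the support of $\hb(\lambda)$,
and put
\[
\tpp(\lambda)=\frac{T(\lambda)}{\max\{k,1\}},\qquad
\fdp(\lambda)=\frac{V(\lambda)}{\max\{T(\lambda)+V(\lambda),1\}}.
\]
Throughout, $W$ is a standard normal variable, with density $\phi$ and
distribution function $\Phi$.

\subsection{Main result}

The curve $q^\star$ and the power limit $u^\star\le1$ below depend only on
$(\delta,\epsilon)$. They are specified in Section~\ref{sec:curve}.

\begin{theorem}[{\cite[Theorem 2.1]{SBC}}]\label{thm:main}
In the working model, the following hold for every $\eta>0$.
\begin{enumerate}
\item[(a)] If $\sigma=0$, then with probability tending to one,
\begin{equation}\label{eq:main}
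\fdp(\lambda)\ge q^\star(\tpp(\lambda))-\eta\qquad\text{for all }\lambda>0.
\end{equation}
\item[(b)] The same is true if $\sigma>0$.
\item[(c)] In either case, any data-dependent penalty
$\widehat\lambda(y,X)>0$ satisfies
$\fdp(\widehat\lambda)\ge q^\star(\tpp(\widehat\lambda))-\eta$ with
probability tending to one.
\item[(d)] No higher curve has these properties. Let $q\ge q^\star$ be
continuous on $[0,u^\star]$ and not identical to $q^\star$. Then there is
$\eta'>0$ such that, for every $\sigma\ge0$ and $\lambda_0>0$, some prior $\Pi$
gives, with probability tending to one,
\[
\fdp(\lambda)<q(\tpp(\lambda))-\eta'\qquad\text{for some }\lambda\ge\lambda_0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The original statement restricts (a)--(c) to penalties above a positive
constant. Our proof does not need this restriction. Nor does it use the moment
assumption: (a)--(c) hold for any deterministic vectors $\beta$ with
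$k/p\to\epsilon$.
\end{remark}

\subsection{The curve $q^\star$}\label{sec:curve}

Following \cite{SBC}, let $t^\star(u)$ be the largest positive solution $t$ of
\begin{equation}\label{eq:root}
\frac{2(1-\epsilon)[(1+t^2)\Phi(-t)-t\phi(t)]+\epsilon(1+t^2)-\delta}
{\epsilon[(1+t^2)(1-2\Phi(-t))+2t\phi(t)]}=\frac{1-u}{1-2\Phi(-t)},
\end{equation}
and set $q^\star(0)=0$ and
\begin{equation}\label{eq:q}
q^\star(u)=\frac{2(1-\epsilon)\Phi(-t^\star(u))}
{2(1-\epsilon)\Phi(-t^\star(u))+\epsilon u}.
\end{equation}
It helps to solve \eqref{eq:root} for $u$. Define
\begin{equation}\label{eq:defs}
\begin{aligned}
A(t)&=1-2\Phi(-t), & B(t)&=(1+t^2)A(t)+2t\phi(t),\\
\theta(t)&=1-\frac{1+t^2-\delta}{B(t)},\qquad &
U(t)&=1-A(t)\Big(1-\frac{\theta(t)}{\epsilon}\Big).
\end{aligned}
\end{equation}
The numerator on the left of \eqref{eq:root} is
$1+t^2-\delta-(1-\epsilon)B=(\epsilon-\theta)B$, and the denominator is
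$\epsilon B$. So \eqref{eq:root} says simply that $U(t)=u$.

Let $t_0$ be the left endpoint of the largest interval $(t_0,\infty)$ on which
$\theta<\epsilon$ and $\theta'<0$, and put $u^\star=U(t_0)$. This is the power
limit of \cite{SBC}; it is less than one exactly above the Donoho--Tanner
transition \cite{DT09}. Lemma~\ref{lm:curve} shows that $q^\star$ is continuous
on $[0,u^\star]$, and slightly beyond if $u^\star<1$. Lemma~\ref{lm:tradeoff}
shows that $\tpp\le u^\star+o(1)$ on the whole path. Both sides of
\eqref{eq:main} are therefore defined with probability tending to one.

\subsection{New ingredients and relation to earlier work}

Later work on the trade-off, such as \cite{WYBS}, builds on the convergence
lemmas of \cite{SBC}. A second route to such lemmas is Gordon's min-max
inequality. Miolane and Montanari \cite{MM21} used it to describe the Lasso,
including the size of its support, uniformly over compact intervals of positive
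penalties; see \cite{CMW23} for correlated designs. Both routes solve a system
of fixed-point equations and approximate the Lasso in the Euclidean norm. Since
the support is not continuous in that norm, both need further work to count
discoveries. Our comparison holds for arbitrary Borel events, so counting costs
nothing. We need no fixed-point analysis, no a priori bound on $\|\hb\|$, no
bound on singular values of submatrices, and no continuity estimate in
$\lambda$.

The density bound is an instance of the Kac--Rice method \cite{AW09}; we prove
the case we need. The closest precedents are \cite{MBB20} and especially
\cite{AMS25}, where the method gives exponential bounds locating the minimizers
of smooth empirical risks in high dimension. For the Lasso, Kac--Rice formulas
have been used to study the first knot \cite{TLT16} and to bound the expected
number of knots \cite{Sha26}. The joint density of the estimator and its
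subgradient, for a fixed design and penalty, appears in \cite{Zho14}. What we
have not seen before is the comparison of all knots with soft thresholding, at
a polynomial cost.

Several other ideas are borrowed. The vector $x$ in \eqref{eq:x} is a version
of the debiased Lasso of the AMP literature \cite{BM12,MM21}. The inequality in
Lemma~\ref{lm:chord} is the consequence that \cite{SBC} draw from their
concavity lemma; we derive it instead from Stein's formula for the risk of soft
thresholding \cite{DJ95}. The use of a mixture of strong and weak signals for
part (d) is also due to \cite{SBC}. The facts in Lemma~\ref{lm:path} are of a
standard kind \cite{Tib13}, and we prove them for completeness.

\section{What's Special about Knots?}

This section is informal, and the proofs do not rely on it. At a knot, some
inactive variable $j$ is exactly as correlated with the residual as the active
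ones are. Given $j$, the active set $S$ and the signs, this gives $|S|$ linear
equations for the $|S|$ fitted coefficients, and $\lambda$ does not appear in
them. The path is thus governed by a finite list of linear systems with
Gaussian data.

The list is exponentially long, so a union bound over it looks wasteful. It is
not. Each system turns out to be charged the probability that soft thresholding
of a Gaussian vector $x$ at level $|x_j|$ selects $S$ with the given signs. For
fixed $j$ these events are disjoint, so the charges add up to at most one.

The trade-off then has a simple explanation. On the scale of $x$, the total
squared error is at most $n$. The higher the threshold $\alpha$, the more error
each detected signal contributes. A given power therefore caps $\alpha$, and
every null passes the threshold with probability $2\Phi(-\alpha)$.

\section{Discussion}

The argument is short partly because it never determines which threshold
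corresponds to which penalty. Theorem~\ref{thm:main} does not require this. As
a result, we do not reprove the limits at a deterministic $\lambda$ that
\cite{SBC} obtain along the way. The argument also depends on the rotation
invariance of the Gaussian design. It would be interesting to know whether a
comparison like Lemma~\ref{lm:compare}, perhaps with a subexponential factor,
holds for other designs with independent entries.

\appendix

\section{Plan of the Proof}

Take $\beta_1,\beta_2,\dots$ to be a single i.i.d.\ sequence and condition on
it. By the strong law and dominated convergence, we may assume that $\beta\ne0$
is deterministic and $k/p\to\epsilon$. The letter $C$ denotes absolute
constants. There are three steps.

\paragraph{Step 1: pass to the knots.}
Write $r=y-X\hb$ for the residual. The KKT conditions for \eqref{eq:lasso} are
$|X_i^\T r|\le\lambda$ for all $i$, and $X_i^\T r=\lambda\sgn\hb_i$ when
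$\hb_i\ne0$. Thus
\[
S(\lambda)=\{i:\hb_i\ne0\}\ \subseteq\ E(\lambda)=\{i:|X_i^\T r|=\lambda\}.
\]
Call $\lambda>0$ a \emph{knot} if this inclusion is strict.

\begin{lemma}\label{lm:path}
Almost surely:
\begin{enumerate}
\item[(i)] For every $\lambda>0$, the solution is unique and
$|E(\lambda)|\le n$.
\item[(ii)] The set of knots is finite and nonempty, and $S$ is empty at and
above the largest knot. On each open interval into which the knots cut
$(0,\infty)$, the set $S$ is constant and satisfies
$S(\lambda')\subseteq S\subseteq E(\lambda')$ for each knot $\lambda'$ bounding
the interval.
\item[(iii)] Below the smallest knot, $T=k$ or $|S|=n$.
\end{enumerate}
\end{lemma}

\paragraph{Step 2: compare with soft thresholding.}
At a knot we have $r\ne0$. Let $\tau$ be the smallest element of the grid
$\{e^{l/n}:l\in\mathbb Z\}$ with $\tau^2\ge\sigma^2+\|\hb-\beta\|^2/n$, and set
\begin{equation}\label{eq:x}
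\alpha=\frac{\sqrt n\,\lambda}{\|r\|},\qquad
x=\frac{\hb}{\tau}+\frac{\sqrt n\,X^\T r}{\|r\|}.
\end{equation}
With $\soft_\alpha(w)=\sgn(w)(|w|-\alpha)_+$, the KKT conditions give
\begin{equation}\label{eq:soft}
\hb/\tau=\soft_\alpha(x),\qquad S=\{i:|x_i|>\alpha\},\qquad
E\setminus S=\{j:|x_j|=\alpha\}.
\end{equation}
The next lemma is the heart of the proof. It says that $x$ can be treated as a
$\N(\beta/\tau,I_p)$ vector, at all knots simultaneously.

\begin{lemma}\label{lm:compare}
For each grid point $\tau$ and each $j\le p$, let
$\mathcal B_{\tau,j}\subseteq\R^p$ be a Borel set of
$\N(\beta/\tau,I_p)$-measure at most $\omega$. Then
\[
\P\big(x\in\mathcal B_{\tau,j}\text{ at some knot, for some }
j\in E\setminus S\big)\le Cn^2p^2\,\omega .
\]
\end{lemma}

Denote the selection probability and the risk of soft thresholding by
\[
\pi_\alpha(\mu)=\P(|\mu+W|>\alpha),\qquad
\rho_\alpha(\mu)=\E\big(\soft_\alpha(\mu+W)-\mu\big)^2 .
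\]
Concentration for independent variables now describes every knot.

\begin{lemma}\label{lm:typical}
There is an event $\mathcal G$ of probability tending to one on which
Lemma~\ref{lm:path} holds and, at every knot, $E\setminus S$ is a single index
$j$ and
\begin{gather}
V=2\Phi(-\alpha)(p-k)+o(p),\qquad
T=\sum_{i:\beta_i\ne0}\pi_\alpha(\beta_i/\tau)+o(p),\label{eq:counts}\\
\sum_{i\ne j}\rho_\alpha(\beta_i/\tau)+\frac{n\sigma^2+\beta_j^2}{\tau^2}
=n+o(p).\label{eq:budget}
\end{gather}
\end{lemma}

Here and below, each $o(\cdot)$ term is bounded by a deterministic sequence that
does not depend on the knot or on $\lambda$.

\paragraph{Step 3: turn risk into a bound on power.}

\begin{lemma}\label{lm:tradeoff}
On $\mathcal G$, for every $\lambda$ with $S(\lambda)\ne\emptyset$ there is
$a\ge t_0$ such that
\[
V(\lambda)/p\ge2(1-\epsilon)\Phi(-a)-o(1),\qquad \tpp(\lambda)\le U(a)+o(1).
\]
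\end{lemma}

Appendix~\ref{app:knots} carries out the first two steps and
Appendix~\ref{app:curve} the third. Appendix~\ref{app:main} deduces the theorem.

\section{All Knots at Once}\label{app:knots}

We treat the noise as one more column, which is never selected. Write
$z=\sigma G_0$ with $G_0\sim\N(0,I_n)$, and put
\[
G=[G_0,\ \sqrt n\,X],\qquad \tb=(\sigma\sqrt n,\ \beta).
\]
Then $G$ has independent standard normal entries, its columns are indexed by
$0,\dots,p$, and $y=G\tb/\sqrt n$.

A \emph{pattern} is a triple $(S,s,j)$ with $S\subset\{1,\dots,p\}$,
$s\in\{\pm1\}^S$ and $j\in\{1,\dots,p\}\setminus S$. Given a pattern, let
$d=|S|$ and $\bar S=\{0,\dots,p\}\setminus S$. Let $L$ be the $(p+1)\times d$
matrix with columns $e_i-s_ie_j$, $i\in S$. For $b\in\R^S$, padded with zeros,
define
\[
v(b)=\tb-b,\qquad \xi(b)=\frac{G^\T Gv(b)}{\|Gv(b)\|},
\]
the latter when $Gv(b)\ne0$. If $d\le n$, then $\det(L^\T G^\T G_S)$ is a
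nonzero polynomial in $G$, since it equals one when $G_j=0$ and $G_S$ has
orthonormal columns. Hence, almost surely, $L^\T G^\T G_S$ is invertible and
the linear system
\begin{equation}\label{eq:system}
L^\T G^\T G\,v(b)=0
\end{equation}
has exactly one solution $b^\circ$.

A knot and an index $j\in E\setminus S$ determine a pattern, with $S$ the
support and $s_i=\sgn(\hb_i\,X_j^\T r)$. The KKT conditions give
$X_i^\T r=s_iX_j^\T r$ for $i\in S$, which is \eqref{eq:system}. So at this
knot
\begin{equation}\label{eq:atknot}
\hb_S=b^\circ,\qquad Gv=\sqrt n\,r\ne0,\qquad
\|v\|^2=n\sigma^2+\|\hb-\beta\|^2,
\end{equation}
and $x$ is $\xi(b^\circ)+b^\circ/\tau$ with coordinate $0$ removed. Also
$d\le n-1$, by Lemma~\ref{lm:path}(i).

We need one auxiliary lemma, which is proved in Section~\ref{sec:aux}. Write
$\phi_{p+1}$ for the standard normal density on $\R^{p+1}$.

\begin{lemma}\label{lm:density}
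Fix a pattern with $m=n-1-d\ge0$. Restricted to the event $Gv(b^\circ)\neq0$,
the law of $(b^\circ,\xi(b^\circ)_{\bar S})$ has a density. Its value at
$(b,\xi_{\bar S})$ is at most
\begin{equation}\label{eq:density}
C\sqrt n\,\Big(\frac ne\Big)^{n/2}\,\frac{\|\tb_{\bar S}\|}{\|v\|^{n}}\,
\frac{(\xi^\T v)^m}{m!}\,\phi_{p+1}(\xi)\,\one\{\xi^\T v>0\},
\end{equation}
where $v=v(b)$ and $\xi$ is completed by $\xi_S=\xi_js$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:compare}]
Fix a pattern and a grid point $\tau$. At a knot with this pattern and this
$\tau$, we have $e^{-1/n}\tau\sqrt n<\|v\|\le\tau\sqrt n$ by \eqref{eq:atknot}.
For such $v$, and for $\xi^\T v>0$,
\[
\|v\|^{-n}\le e\,(\tau\sqrt n)^{-n},\qquad
\frac{(\xi^\T v)^m}{m!}\le\tau^me^{\xi^\T v/\tau},\qquad
e^{\xi^\T v/\tau}\phi_{p+1}(\xi)\le e^{n/2}\phi_{p+1}(\xi-v/\tau).
\]
Moreover $\|\tb_{\bar S}\|\le\|v\|\le\tau\sqrt n$. Bounding the $\ell_2$ norm
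by the $\ell_1$ norm gives
\[
\frac{\|\tb_{\bar S}\|}{\tau\sqrt n}\le w_\tau:=\sum_{i=0}^p
\frac{|\tb_i|}{\tau\sqrt n}\,\one\{|\tb_i|\le\tau\sqrt n\}.
\]
When we insert these four bounds in \eqref{eq:density}, the exponential factors
cancel, and the density is at most
\[
Cn\,w_\tau\,\tau^{-d}\,\phi_{p+1}(\xi-v/\tau).
\]
Change variables from $(b,\xi_{\bar S})$ to
$\widetilde x=\xi+b/\tau\in\R^{p+1}$. This linear map is triangular with
Jacobian $\tau^{-d}$, and $\xi-v/\tau=\widetilde x-\tb/\tau$. By
\eqref{eq:soft}, at a knot with our pattern the vector $x$ lies in
\[
\mathcal R_{S,s,j}=\big\{x\in\R^p:\ \{i:|x_i|>|x_j|\}=S,\ \
\sgn(x_ix_j)=s_i\text{ for }i\in S\big\}.
\]
Integrate out $\widetilde x_0$. The probability that there is a knot with this
pattern, this $\tau$ and $x\in\mathcal B_{\tau,j}$ is then at most $Cn\,w_\tau$
times the $\N(\beta/\tau,I_p)$-measure of
$\mathcal B_{\tau,j}\cap\mathcal R_{S,s,j}$.

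For fixed $j$, the sets $\mathcal R_{S,s,j}$ are disjoint, so the sum over
$(S,s)$ is at most $Cn\,w_\tau\,\omega$. There are $p$ choices of $j$. Finally,
$\sum_\tau w_\tau$ is a sum of $p+1$ geometric series with ratio $e^{-1/n}$ and
first term at most one, so it is at most $(p+1)(n+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:typical}]
Fix $\tau$ and $j$, and put $\mu=\beta/\tau$. For $x\in\R^p$, let
$\alpha=|x_j|$ and $Z=\big(\sum_{i\ne j}(\soft_\alpha(x_i)-\mu_i)^2\big)^{1/2}$.
Let $\mathcal B_{\tau,j}$ be the set of $x$ that violate one of the following:
\begin{enumerate}
\item $|x_i|\ne\alpha$ for all $i\ne j$;
\item $\big|\#\{i\in I:|x_i|>\alpha\}-\sum_{i\in I}\pi_\alpha(\mu_i)\big|\le
p^{2/3}$, both when $I$ is the set of nulls other than $j$ and when it is the
set of signals other than $j$;
\item $\big|Z-\big(\sum_{i\ne j}\rho_\alpha(\mu_i)\big)^{1/2}\big|\le
p^{1/6}+1$.
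\end{enumerate}
Let $x\sim\N(\mu,I_p)$ and condition on $x_j$. This fixes $\alpha$ and leaves
the other coordinates independent. Item 1 holds almost surely. By Hoeffding's
inequality, item 2 fails with probability at most $4e^{-2p^{1/3}}$. The variable
$Z$ is a $1$-Lipschitz function of a standard Gaussian vector, so
$\operatorname{Var}Z\le1$ and $\P(|Z-\E Z|>h)\le2e^{-h^2/2}$; see \cite{BLM13}.
Since $\E Z^2=\sum_{i\ne j}\rho_\alpha(\mu_i)$, item 3 fails with probability
at most $2e^{-p^{1/3}/2}$.

By Lemma~\ref{lm:compare}, with probability tending to one, items 1--3 hold at
every knot for every $j\in E\setminus S$. In view of \eqref{eq:soft}, item 1
gives $E\setminus S=\{j\}$ and item 2 gives \eqref{eq:counts}. By
\eqref{eq:soft} and the definition of $\tau$,
\[
Z^2+\frac{n\sigma^2+\beta_j^2}{\tau^2}
=\frac{n\sigma^2+\|\hb-\beta\|^2}{\tau^2}\in[n-2,\ n].
\]
In particular $Z\le\sqrt n$, so item 3 gives
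$Z^2=\sum_{i\ne j}\rho_\alpha(\mu_i)+O(p^{2/3})$. This proves
\eqref{eq:budget}.
\end{proof}

\subsection{Proofs of the supporting lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lm:density}]
\emph{The law of $\xi$ at a fixed point.} Fix $v\neq0$, and put
$\bar v=v/\|v\|$ and $\Sigma=I-\bar v\bar v^\T$. The vector $G\bar v$ is
independent of $G\Sigma$. Write $G$ in an orthonormal basis of $\R^n$ that
depends only on $G\bar v$ and starts with $Gv/\|Gv\|$. Its first row is then
$\xi^\T$, where $\xi=G^\T Gv/\|Gv\|$. Call the matrix of remaining rows $H$.
Then
\[
G^\T G=\xi\xi^\T+H^\T H,\qquad \xi^\T v=\|Gv\|,
\]
and the $n-1$ rows of $H$ are independent $\N(0,\Sigma)$ vectors, independent
of $\xi$. The component $\xi^\T\bar v$ has the $\chi_n$ distribution, and
$\Sigma\xi$ is an independent $\N(0,\Sigma)$ vector. So $\xi$ has density
\[
g_v(\xi)=c_n\,(\xi^\T\bar v)^{n-1}\phi_{p+1}(\xi)\quad\text{on }
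\{\xi^\T v>0\},\qquad c_n=\frac{\sqrt{2\pi}}{2^{n/2-1}\Gamma(n/2)} .
\]
By the duplication formula and Stirling's formula,
\begin{equation}\label{eq:stirling}
(n-1)!\,c_n=2^{(n+1)/2}\,\Gamma\big(\tfrac{n+1}2\big)\le C(n/e)^{n/2}.
\end{equation}

\emph{The change of variables.} Let $f\ge0$ be continuous with compact support
in the open set $\{(b,\xi)\in\R^S\times\R^{p+1}:\xi^\T v(b)>0\}$. Read
$f(b,\xi(b))$ as zero when $Gv(b)=0$. If $Gv(b^\circ)\ne0$, the map
$b\mapsto L^\T\xi(b)$ vanishes at $b^\circ$, and its derivative there is the
invertible matrix $-L^\T G^\T G_S/\|Gv(b^\circ)\|$. By the inverse function
theorem,
\[
f(b^\circ,\xi(b^\circ))\le\liminf_{h\downarrow0}\ h^{-d}\int
f(b,\xi(b))\,\frac{|\det(L^\T G^\T G_S)|}{\|Gv(b)\|^{d}}\,
\one\{\|L^\T\xi(b)\|_\infty\le h/2\}\,db .
\]
Take expectations. Fatou's lemma, Tonelli's theorem and the first paragraph
give
\[
\E f(b^\circ,\xi(b^\circ))\le\liminf_{h\downarrow0}\ h^{-d}\iint
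f(b,\xi)\,\frac{g_v(\xi)\,D(v,\xi)}{(\xi^\T v)^d}\,
\one\{\|\xi_S-\xi_js\|_\infty\le h/2\}\,d\xi\,db,
\]
where $v=v(b)$ and
$D(v,\xi)=\E\big|\det\big(L^\T\xi\,\xi_S^\T+(HL)^\T H_S\big)\big|$. The function
$D$ is continuous for $v\ne0$, because $H$ is distributed as a standard
Gaussian matrix times $\Sigma$. Apart from the indicator, the integrand is thus
continuous with compact support. So the limit is its integral over the slice
$\xi_S=\xi_js$, with respect to $db\,d\xi_{\bar S}$. The point
$(b^\circ,\xi(b^\circ))$ lies on this slice, and $f$ was arbitrary. Hence the
law in question has a density bounded by $g_v(\xi)D(v,\xi)(\xi^\T v)^{-d}$.

\emph{The determinant.} On the slice we have $L^\T\xi=0$. The Cauchy--Binet
formula and the Cauchy--Schwarz inequality give
\[
D^2=\big(\E|\det((HL)^\T H_S)|\big)^2\le
\E\det\big((HL)^\T HL\big)\cdot\E\det(H_S^\T H_S).
\]
If $Y$ is an $(n-1)\times d$ matrix with independent $\N(0,K)$ rows, then
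Cauchy--Binet also gives
$\E\det(Y^\T Y)=\binom{n-1}{d}d!\det K=\frac{(n-1)!}{m!}\det K$. For the two
matrices above,
\[
\det(L^\T\Sigma L)\le\det(L^\T L)=1+d\le n,\qquad
\det\Sigma_{SS}=1-\|\bar v_S\|^2=\frac{\|\tb_{\bar S}\|^2}{\|v\|^2}.
\]
Thus $D\le\sqrt n\,\frac{(n-1)!}{m!}\,\|\tb_{\bar S}\|/\|v\|$. Together with
\eqref{eq:stirling}, this yields \eqref{eq:density}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:path}]
(i) By strict convexity of the loss, all solutions at $\lambda$ have the same
residual $r$, and hence the same set $E$. If $|E|>n$, then $n+1$ of its elements
form a pattern with $d=n$ and $(GL)^\T r=0$. The square matrix $GL$ is
invertible because $(GL)^\T G_S$ is. So $r=0$, which contradicts
$|X_j^\T r|=\lambda>0$. Thus $|E|\le n$, and $X_E$ has full column rank. Every
solution is supported on $E$, so the solution is unique.

(ii) A pattern determines $b^\circ$, and hence $\lambda=|X_j^\T r|$, so there
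are finitely many knots. We have $\hb=0$ for $\lambda\ge\|X^\T y\|_\infty>0$,
so $\|X^\T y\|_\infty$ is the largest knot. The solution is locally bounded in
$\lambda$ and its limit points are solutions, so by uniqueness it is
continuous. Therefore, for $\lambda$ near any $\lambda'>0$,
\[
S(\lambda')\subseteq S(\lambda)\subseteq E(\lambda)\subseteq E(\lambda').
\]
In particular $S$ is locally constant away from the knots, and (ii) follows.

(iii) Below the smallest knot, $S$ and the signs are constant. The KKT
conditions give $r=r_0+\lambda X_S(X_S^\T X_S)^{-1}\sgn\hb_S$, where $r_0$ is
the projection of $y$ onto the orthogonal complement of the columns of $X_S$.
Letting $\lambda\downarrow0$ in $\|X^\T r\|_\infty\le\lambda$ gives
$X^\T r_0=0$. Now fix any set $S$ with $|S|<n$ and any signal $i\notin S$. Given
$z$ and the other columns, $X_i^\T r_0$ is a polynomial in $X_i$ with nonzero
quadratic part, so it is almost surely nonzero. There are finitely many pairs
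$(S,i)$, and (iii) follows.
\end{proof}

\section{From Risk to Power}\label{app:curve}

Lemma~\ref{lm:tradeoff} rests on two facts about functions of one variable,
which are proved at the end of this section. Recall $A,B,\theta,U$ from
\eqref{eq:defs}.

\begin{lemma}\label{lm:chord}
For $\alpha>0$ and $\mu\in\R$, we have $\rho_\alpha(0)=1+\alpha^2-B(\alpha)$
and
\[
0\le1+\alpha^2-\rho_\alpha(\mu)\le
\frac{B(\alpha)}{A(\alpha)}\big(1-\pi_\alpha(\mu)\big).
\]
\end{lemma}

\begin{lemma}\label{lm:curve}
We have $0<t_0<\infty$, and:
\begin{enumerate}
\item[(i)] On $(t_0,\infty)$, the functions $\theta$ and $U$ decrease strictly
to zero, and $\epsilon U(t)+2(1-\epsilon)\Phi(-t)<\delta$.
\item[(ii)] Either $u^\star=1$, or
$\epsilon u^\star+2(1-\epsilon)\Phi(-t_0)=\delta$.
\item[(iii)] On $(0,u^\star]$, the function $t^\star$ is the inverse of
$U|_{[t_0,\infty)}$. The function $q^\star$ is defined and continuous on a
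neighborhood of $[0,u^\star]$ in $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:tradeoff}]
By Lemmas~\ref{lm:path}(ii) and \ref{lm:typical}, the counts $T(\lambda)$ and
$V(\lambda)$ are within one of their values at some knot. So it suffices to
treat a knot. Take $a=\max\{\alpha,t_0\}$. The bound on $V$ is immediate from
\eqref{eq:counts}.

Suppose that $\alpha\ge t_0$. Sum Lemma~\ref{lm:chord} over $\mu=\beta_i/\tau$,
$i\ne j$. By \eqref{eq:counts} and \eqref{eq:budget},
\[
p-T-V\ge\frac{A(\alpha)}{B(\alpha)}\big[(p-1)(1+\alpha^2)-n\big]-o(p)
=p\,A(\alpha)\big(1-\theta(\alpha)\big)-o(p).
\]
The errors are uniform in $\alpha$ because $(1+\alpha^2)A(\alpha)\le B(\alpha)$.
Substituting $V/p=(1-\epsilon)(1-A(\alpha))+o(1)$ gives
$T/p\le\epsilon U(\alpha)+o(1)$, as required.

Suppose that $\alpha<t_0$. If $u^\star=1$, there is nothing to prove. Otherwise
$T\le n-V$ and Lemma~\ref{lm:curve}(ii) give
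$T/p\le\delta-2(1-\epsilon)\Phi(-t_0)+o(1)=\epsilon U(t_0)+o(1)$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lm:chord} and \ref{lm:curve}}

\begin{proof}[Proof of Lemma~\ref{lm:chord}]
Let $Y=\mu+W$, and let $\psi(Y)=Y-\soft_\alpha(Y)$ be $Y$ clipped to
$[-\alpha,\alpha]$. Stein's identity $\E\,W\psi(Y)=\E\,\psi'(Y)$ gives
\[
\rho_\alpha(\mu)=\E(W-\psi(Y))^2=1-2\P(|Y|\le\alpha)+\E\min\{Y^2,\alpha^2\}.
\]
Equivalently,
\[
1+\alpha^2-\rho_\alpha(\mu)=\big(1-\pi_\alpha(\mu)\big)\,
\E\big[\,2+\alpha^2-Y^2\ \big|\ |Y|\le\alpha\,\big].
\]
The right side is nonnegative. At $\mu=0$ it equals $B(\alpha)$, since
$\E\,W^2\one\{|W|\le\alpha\}=A(\alpha)-2\alpha\phi(\alpha)$. Given
$|Y|\le\alpha$, the density of $|Y|$ is proportional to $\cosh(\mu w)\phi(w)$ on
$[0,\alpha]$. Reweighting by the increasing function $\cosh(\mu w)$ can only
lower the mean of the decreasing function $2+\alpha^2-w^2$. So the conditional
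expectation is largest at $\mu=0$, where it is $B(\alpha)/A(\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:curve}]
Put $\Delta(t)=\delta tA(t)-2(1-\delta)\phi(t)$. From \eqref{eq:defs} and
$B'=2tA+4\phi$, we get
\begin{equation}\label{eq:two}
\theta'=-\frac{2\Delta}{B^2},\qquad
\delta-\epsilon U-2(1-\epsilon)\Phi(-t)=\delta-1+A(1-\theta)=\frac{t\Delta}{B}.
\end{equation}
As $t\to\infty$, we have $\Delta\to\infty$ and $1+t^2-B\to0$. Hence
$\theta\sim\delta/t^2$ and $U\sim\delta/(\epsilon t^2)$, and $t_0<\infty$. If
$\delta<1$, then $\Delta(0)<0$. If $\delta\ge1$, then
$\theta\ge1-t^2/B\to1$ as $t\to0$. In both cases $t_0>0$.

On $(t_0,\infty)$, both $A$ and $1-\theta/\epsilon$ are positive and strictly
increasing, and $\Delta>0$. With \eqref{eq:two}, this gives (i).

If $\theta(t_0)=\epsilon$, then $u^\star=1$. Otherwise $\theta(t_0)<\epsilon$
and $\Delta(t_0)=0$, so (ii) follows from \eqref{eq:two}. In the second case
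$U'(t_0)=-A'(t_0)(1-\theta(t_0)/\epsilon)<0$, so $U$ is strictly decreasing on a
slightly larger half-line.

The largest solution of $U(t)=u$ is therefore given by the continuous inverse
of $U$ on this half-line, or on $[t_0,\infty)$ in the first case. Finally,
$q^\star(u)\to0$ as $u\to0$, because $\Phi(-t)/U(t)\to0$ as $t\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Parts (a), (b) and (c).}
We show that \eqref{eq:main} holds on $\mathcal G$ for all large $p$. If not,
choose along a subsequence an outcome in $\mathcal G$ and a penalty $\lambda$ at
which it fails. The support there is nonempty, since $q^\star(0)=0$. Take $a$
from Lemma~\ref{lm:tradeoff}, and pass to a further subsequence on which
$\tpp\to u$ and $a\to a_\infty\in[t_0,\infty]$. With $U(\infty)=0$, we have
$u\le U(a_\infty)\le u^\star$. Failure of \eqref{eq:main} and continuity give
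$q^\star(u)\ge\eta$, so $u>0$. Since $U$ is decreasing,
$a_\infty\le t^\star(u)$. Therefore
\[
T/p\to\epsilon u,\qquad \liminf V/p\ge2(1-\epsilon)\Phi(-t^\star(u)).
\]
By \eqref{eq:q}, $\liminf\fdp\ge q^\star(u)$, which is a contradiction. This
proves (a) and (b), and (c) is a special case.

\paragraph{Part (d).}
By continuity, $q(u)>q^\star(u)$ for some $u\in(0,u^\star)$. Put
$\gamma=\theta(t^\star(u))\in(0,\epsilon)$. Choose $a\in(t_0,t^\star(u))$ so
close to $t^\star(u)$ that
\[
\bar q:=\frac{2(1-\epsilon)\Phi(-a)}{2(1-\epsilon)\Phi(-a)+\epsilon u}<q(u),
\]
and set $\eta'=(q(u)-\bar q)/2$. We have three strict inequalities:
\begin{align}
\epsilon u+2(1-\epsilon)\Phi(-a)&<\delta,\label{eq:d1}\\
\gamma(1+a^2)+(1-\gamma)\rho_a(0)&<\delta,\label{eq:d2}\\
\gamma+2(\epsilon-\gamma)\Phi(-a)&>\epsilon u.\label{eq:d3}
\end{align}
The first follows from $u<U(a)$ and Lemma~\ref{lm:curve}(i). The left side of
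the second is $\delta-(\theta(a)-\gamma)B(a)$, and $\theta(a)>\gamma$. The third
becomes the equality $\epsilon U(t^\star(u))=\epsilon u$ when $a$ is increased
to $t^\star(u)$.

For a large constant $M\ge\sigma$, let $\Pi$ equal $M^2$ with probability
$\gamma$, $M$ with probability $\epsilon-\gamma$, and $0$ otherwise. We may
assume that the frequencies of these values in $\beta$ converge to their
probabilities. Work on $\mathcal G$, with $p$ large.

\emph{Choice of a knot.} Go through the knots in decreasing order, and stop at
the first one where
\[
T\ge uk\qquad\text{or}\qquad V\ge2\Phi(-a)(p-k).
\]
At the smallest knot, $T\ge k-1$ or $T+V\ge n-1$ by Lemma~\ref{lm:path}. So, by
\eqref{eq:d1}, we do stop. The supports at two consecutive knots are each
obtained from the support between them by removing at most one index. Hence, at
the stopping knot,
\begin{equation}\label{eq:stop}
T\le uk+1,\qquad V\le2\Phi(-a)(p-k)+1,\qquad \alpha\ge a-o(1),
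\end{equation}
where the last bound comes from \eqref{eq:counts}.

\emph{It is the condition on $T$ that stops us.} Suppose instead that
$V\ge2\Phi(-a)(p-k)$. Then $\alpha=a+o(1)$ by \eqref{eq:counts}. By
\eqref{eq:d2} and the joint continuity of $\rho_\alpha(\mu)$, there is
$\kappa>0$, independent of $M$, such that
\[
\gamma(1+a^2)+(1-\gamma)\max_{|\mu|\le\kappa}\rho_a(\mu)+\delta\kappa^2<\delta .
\]
Assume that $M/\tau\le\kappa$. Bound the risk of the coordinates equal to $M^2$
by $1+\alpha^2$, and note that $\sigma/\tau\le\kappa$ and
$\beta_j^2/\tau^2\le\kappa^2M^2=o(p)$. Then the left side of \eqref{eq:budget},
divided by $p$, is at most the left side of the last display plus $o(1)$. This
contradicts \eqref{eq:budget}, so $M/\tau>\kappa$. Since $\pi_\alpha(\mu)$
increases with $|\mu|$, \eqref{eq:counts} now gives
\[
T/p\ge\gamma\,\pi_a(\kappa M)+2(\epsilon-\gamma)\Phi(-a)-o(1).
\]
As $\pi_a(\kappa M)\to1$ when $M\to\infty$, for large $M$ this contradicts
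\eqref{eq:d3} and \eqref{eq:stop}.

Thus $T\ge uk$. By \eqref{eq:stop}, $\tpp=u+o(1)$ and $\fdp\le\bar q+o(1)$.
Hence $\fdp<q(\tpp)-\eta'$ at the stopping knot.

\emph{The knot lies above $\lambda_0$.} The constants $c_1,c_2,c_3>0$ below do
not depend on $M$. By \eqref{eq:d1} and \eqref{eq:stop}, $n-|S|\ge c_1n$ at the
stopping knot. For a fixed set $S$ with $|S|<n$, the squared distance from $y$
to the column span of $X_S$ is distributed as
$n^{-1}\|\tb_{\bar S}\|^2\chi^2_{n-|S|}$. Use the Chernoff bound
$\P(\chi^2_\nu\le c\nu)\le(ec)^{\nu/2}$ with a small constant $c$, and a union
bound over the at most $2^p$ sets. With probability tending to one, this squared
distance is then at least $c_2\|\tb_{\bar S}\|^2$ for every $S$ with
$n-|S|\ge c_1n$. In particular, at the stopping knot,
\[
\|r\|^2\ge c_2M^2(k-T)\ge c_2M^2\big((1-u)k-1\big).
\]
Together with \eqref{eq:stop}, this gives
$\lambda=\alpha\|r\|/\sqrt n\ge c_3M$. Taking $M\ge\lambda_0/c_3$ completes the
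proof. \qed

\end{document}
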